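\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[An elementary approach to gap problems]{An elementary approach to gap problems for integer-valued multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer-valued multiplicative function, and suppose that the solutions of
$$
f(n+a)=f(n)+b,\qquad ab\neq 0,
$$
have positive upper logarithmic density. Mangerel proved that $|f(p)|=p$ outside a set of primes with convergent reciprocal sum, provided that $p\mid f(p)$ for sufficiently many primes $p$. We give a short elementary proof. It uses no correlation estimates for multiplicative functions, no form of Hal\'asz's theorem and no algebraic number theory. It needs only that $\sum_{|f(p)|\neq 1}1/p$ diverges, so it also removes the Extended Riemann Hypothesis from the conditional part of the theorem and establishes Mangerel's classification conjecture.
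\end{abstract}
\maketitle

\section{Introduction and Main Results}
\subsection{Motivation}
The factorisations of $n$ and $n+a$ are expected to be nearly independent. If a multiplicative function $f:\mb{N}\to\mb{Z}$ is usually large, the gap $f(n+a)-f(n)$ should therefore seldom take any given value. The function $f(n)=n$ is an exception, and so are some of its perturbations.

\begin{ex}\label{ex:twist}
Let $\chi$ be the non-principal character modulo $3$, and put $f(n)=n\chi(n)$. Then $f(n+3)=f(n)+3$ whenever $n\equiv 1\pmod 3$. Here $f(3)=0$, and $f(p)/p$ takes both values $\pm1$ on the other primes.
\end{ex}

One would like to show that every exception has this shape: $f(p)=\pm p$ outside a \emph{sparse} set of primes, meaning one whose reciprocals have a finite sum.

\subsection{Earlier work on the inhomogeneous problem}
For integers $a\neq0$ and $b$, let
$$
\mc{N}_{f,a,b}:=\{n\in\mb{N}: n+a\geq 1,\ f(n+a)=f(n)+b\}.
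$$
Mangerel treated the case $b=0$ in \cite{ManEq}. For $b\neq0$ his main result is the following, where $\bar\delta$ denotes upper logarithmic density.

\begin{thm}[Mangerel {\cite[Thm.~1.6]{ManGap}}]\label{thm:Man}
Let $a,b$ be non-zero integers, and let $f:\mb{N}\to\mb{Z}$ be multiplicative with $\bar\delta(\mc{N}_{f,a,b})>0$. Suppose that either
\begin{enumerate}[(a)]
\item the set $\{p: p\mid f(p)\}$ has positive Dirichlet density, or
\item this set is not sparse, and the Extended Riemann Hypothesis (ERH) is true.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item The set $\{p:|f(p)|\neq p\}$ is sparse.
\item If $f$ is completely multiplicative, some divisor $d$ of $a$ satisfies $f(d)\mid b$ and $(a/d)\mid (b/f(d))$.
\end{enumerate}
\end{thm}

The proof in \cite{ManGap} has three stages. First, the size of $f(p)$ is controlled using Tao's theorem on binary correlations \cite{Tao}. Next, a power of $f$ is shown to behave like a power map modulo many primes, using Hal\'asz's theorem and its extension to progressions \cite{GHS}. Finally, these congruences are combined by a method of Jones \cite{Jones}, based on Kummer theory and effective Chebotarev estimates. The hypotheses (a) and (b) are there to make this last stage work.

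More recently, Mangerel \cite{ManSar} proved a concentration bound for the gaps of a real additive function. Applied to $\log|f|$, it offers another way to study the size of $f(p)$, but it too rests on deep correlation estimates.

\subsection{Main results}
We prove the following statement, which is \cite[Conj.~1.5]{ManGap}.

\begin{thm}\label{thm:main}
Let $a,b$ be non-zero integers, and let $f:\mb{N}\to\mb{Z}$ be multiplicative with $\bar\delta(\mc{N}_{f,a,b})>0$. If
\begin{equation}\label{eq:hyp}
\sum_{p:\,|f(p)|\neq 1}\frac1p=\infty,
\end{equation}
then conclusions (i) and (ii) of Theorem \ref{thm:Man} hold.
\end{thm}

Since $p\mid f(p)$ forces $|f(p)|\neq1$, each of (a) and (b) implies \eqref{eq:hyp}. Thus Theorem \ref{thm:main} contains Theorem \ref{thm:Man}, with no need for ERH.

The proof quotes three textbook results: Dirichlet's theorem on primes in progressions, the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality. No result of \cite{ManGap}, \cite{ManEq} or \cite{ManSar} is assumed.

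Combining Theorem \ref{thm:main} with the known case $b=0$ gives an unconditional form of \cite[Cor.~1.2]{ManGap}, and answers the question in \cite[Rem.~1.3]{ManGap}.

\begin{cor}\label{cor:gaps}
Let $f:\mb{N}\to\mb{N}$ be multiplicative, and suppose that $\{n:f(n)\leq C\}$ has natural density zero for every $C$. If $\{p:f(p)\neq p\}$ is not sparse, then $\{n:|f(n+1)-f(n)|\leq C\}$ has logarithmic density zero for every $C$.
\end{cor}

\section*{Notation and Conventions}
The letters $p,\ell,r$ always denote primes, and $p^\nu\|n$ means that $p^\nu\mid n$ but $p^{\nu+1}\nmid n$. A set $T$ of primes is \emph{$C$-sparse} if $\sum_{p\in T}1/p\leq C$. For $S\subseteq\mb{N}$ we put
$$
\bar d(S):=\limsup_{x\to\infty}\frac{|S\cap[1,x]|}{x},\qquad
\bar\delta(S):=\limsup_{x\to\infty}\frac{1}{\log x}\sum_{n\in S\cap[1,x]}\frac1n.
$$
We work in rings $R=\mb{F}_\ell\times\mb{F}_r$, where $\ell=r$ is allowed. The coordinate projections are $\pi_1,\pi_2$, and $R^\times$ is the group of units. A pair of integers is regarded as an element of $R$ by reduction. For $A\subseteq R$, the dilate of $A$ by $\alpha\in R$ is written $\alpha\cdot A$, whereas $kA$ is the sumset $A+\cdots+A$ with $k$ terms.

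\section{Proof Ideas}
\subsection{Proof strategy for Theorem \ref{thm:main}}
Take a large prime $\ell$ and a large prime divisor $r$ of $f(\ell)$. We study the multiplicative map
$$
\Phi:\mb{N}\to R=\mb{F}_\ell\times\mb{F}_r,\qquad \Phi(n):=(n,f(n)).
$$
With $t=(a,b)$, every $n\in\mc{N}_{f,a,b}$ satisfies
\begin{equation}\label{eq:shift}
\Phi(n+a)=\Phi(n)+t.
\end{equation}
We use this identity twice.

\subsubsection*{Multiplicative structure}
If $\ell\|n$ then $\Phi(n)=0$, and so $\Phi(n+a)=t$. For most $\ell$, the single value $t$ is therefore taken with frequency $\gg1/\ell$, however large $r$ may be. An Euler product computation then places $\Phi(p)$ in a subgroup $H\leq R^\times$ of order $O(\ell)$, for all $p$ outside a sparse set.

\subsubsection*{Additive structure}
For solutions with $\ell\nmid n(n+a)$, identity \eqref{eq:shift} shows that translation by $t$ moves $\gg\ell$ elements of one dilate of $H$ into another. Hence a large subset $A$ of $H$ has small sumsets.

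Now $A$ can be multiplied by $p$ in two ways: by adding an element to itself $p$ times, or by multiplying it by $\Phi(p)\in H$. The results agree in the first coordinate. Small sumsets leave room for only boundedly many discrepancies in the second, and this forces $f(p)^j\equiv p^j\pmod r$ for some bounded $j$. Letting $r\to\infty$ gives $|f(p)|=p$.

\subsection{Relation to earlier arguments}
The first use of \eqref{eq:shift} is due to Mangerel, and Section \ref{sec:subgroup} is a shortened version of \cite[Sec.~5]{ManGap}. The selection of $\ell$ by Elliott's dual Tur\'an--Kubilius inequality \cite[Ch.~4]{Ell}, the sparseness of $\{p:r\mid f(p)\}$, and the passage from many characters to a group of characters all come from there. The shortening comes from using Dirichlet series averages and passing to the limit with $\ell$ fixed, so that no twists $n^{i\tau}$ appear. Our deduction of (ii) from (i) also follows \cite{ManGap}. The link between popular values of a group-valued multiplicative function and finite subgroups goes back to Ruzsa \cite{Ruz}.

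The new step is the second use of \eqref{eq:shift}. It replaces both the correlation estimates and the Kummer theory, and it does not require $r=\ell$. Playing multiplicative invariance against the Balog--Szemer\'edi--Gowers theorem is a familiar device in sum-product theory; see \cite{BKT,BGK}, and \cite{Bou} for the ring $\mb{F}_p\times\mb{F}_p$. The case needed here is easy because $H$ has bounded fibres over $\mb{F}_\ell^\times$, and we prove it directly.

\section{Background and auxiliary results}\label{sec:background}
Until the end of Section \ref{sec:proof}, $f,a,b$ satisfy the hypotheses of Theorem \ref{thm:main}, and $\mc{N}:=\mc{N}_{f,a,b}$. Replacing $(a,b)$ by $(-a,-b)$ translates $\mc{N}$ and does not affect the conclusions, so we assume that $a\geq1$.

\subsection{A mean value adapted to $\mc{N}$}
For bounded $g:\mb{N}\to\mb{C}$ and $s>1$, put
$$
\mb{E}_s g:=\frac1{\zeta(s)}\sum_{n\geq1}\frac{g(n)}{n^s}.
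$$
If $s=1+1/\log x$, then $\zeta(s)\sim\log x$ and $n^{-s}\geq 1/(en)$ for $n\leq x$. As $\bar\delta(\mc{N})>0$, there is a sequence $s_k\to1^+$ along which $\mb{E}_{s_k}1_{\mc{N}}$ tends to some $\delta>0$. Let $\mb{E}g$ be the limit of $\mb{E}_{s_k}g$ along a fixed non-principal ultrafilter, and put $\mb{P}(S):=\mb{E}1_S$. Then $\mb{E}$ is a positive linear functional, $\mb{P}$ is a finitely additive probability measure, and
$$
\mb{P}(\mc{N})=\delta.
$$

\begin{lem}\label{lem:mean}
The functional $\mb{E}$ is invariant under translation. Every $S\subseteq\mb{N}$ satisfies $\mb{P}(S)\leq\bar d(S)$, with equality if $S$ has a natural density. If $g$ is multiplicative and $|g|\leq1$, then
\begin{equation}\label{eq:euler}
|\mb{E}g|\ll\exp\Big(-\sum_p\frac{1-\Re g(p)}{p}\Big),
\end{equation}
where the implied constant is absolute and $e^{-\infty}=0$.
\end{lem}
\begin{proof}
The first claim holds because $\sum_n|n^{-s}-(n+1)^{-s}|=1$ while $\zeta(s_k)\to\infty$. The second follows by partial summation, applied to $S$ and to its complement. For the third, the Euler product gives
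$$
|\mb{E}_sg|=\prod_p\Big|1-\frac{1-g(p)}{p^s}+O\Big(\frac1{p^2}\Big)\Big|\ll\exp\Big(-\sum_p\frac{1-\Re g(p)}{p^s}\Big),
$$
and we let $s\to1^+$ using monotone convergence.
\end{proof}

\subsection{Fixing the contribution of a sparse set}
For a set $T$ of primes, let $n_T$ be the product of those $p^\nu\|n$ for which $p\in T$ or $\nu\geq2$. Thus $n/n_T$ is coprime to $n_T$, and is a product of distinct primes outside $T$.

\begin{lem}\label{lem:freeze}
Let $T$ be sparse and let $\ell\geq8/\delta$ be prime. There are $u,v\in\mb{N}$ such that the set
$$
\{n\in\mc{N}: n_T=u,\ (n+a)_T=v\}
$$
is infinite and meets at least $\delta\ell/2$ residue classes modulo $\ell$.
\end{lem}
\begin{proof}
Let $w$ be a large integer. Call $n$ \emph{bad} if it is divisible by $\ell$, by $p^w$ for some $p\leq w$, by $p^2$ for some $p>w$, or by some $p\in T$ with $p>w$. For $w$ large enough, the bad integers have upper density at most
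$$
\frac1\ell+\frac{w}{2^w}+\frac1w+\sum_{p\in T,\ p>w}\frac1p\leq\frac\delta4.
$$
So the $n\in\mc{N}$ for which neither $n$ nor $n+a$ is bad form a set of measure at least $\delta/2$. Put $M:=\prod_{p\leq w,\,p\neq\ell}p^w$. Some residue class modulo $M$ meets this set in a subset $\mc{N}'$ with $\mb{P}(\mc{N}')\geq\delta/(2M)$. In particular $\mc{N}'$ is infinite.

If $n$ is not bad then $n_T=(\gcd(n,M))_T$. Hence $n_T$ and $(n+a)_T$ are constant on $\mc{N}'$. Since $\ell\nmid M$, the part of $\mc{N}'$ in any one class modulo $\ell$ has measure at most $1/(\ell M)$. At least $\delta\ell/2$ classes must therefore occur.
\end{proof}

\subsection{Results from additive combinatorics}
We use two standard theorems. The first is due to Balog and Szemer\'edi \cite{BS} and Gowers \cite{Gow}; see \cite[Thm.~2.29]{TV}, or \cite[Thm.~2.2]{Kur} for this formulation. For the second, see \cite[Cor.~6.29]{TV} or the short proof in \cite{Pet}.

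\begin{thm}[Balog--Szemer\'edi--Gowers]\label{thm:BSG}
Let $N,K\geq1$, and let $U,V,W$ be subsets of an abelian group, each with at most $N$ elements. Suppose that $u+v\in W$ for at least $N^2/K$ pairs $(u,v)\in U\times V$. Then some $A\subseteq U$ satisfies $|A|\gg_KN$ and $|A+A|\ll_KN$.
\end{thm}

\begin{thm}[Pl\"unnecke--Ruzsa]\label{thm:PR}
If $A$ is a finite subset of an abelian group and $|A+A|\leq L|A|$, then $|iA-jA|\leq L^{i+j}|A|$ for all $i,j\in\mb{N}$.
\end{thm}

We also need the well-known fact that a dense Cayley graph has bounded diameter.

\begin{lem}\label{lem:diam}
Let $\Gamma$ be a subset of a finite group $\Lambda$ that contains the identity and is closed under inversion. Every element of the subgroup $\langle\Gamma\rangle$ is a product of at most $3|\Lambda|/|\Gamma|$ elements of $\Gamma$.
\end{lem}
\begin{proof}
Let $\gamma_1\cdots\gamma_m$ be a shortest such product for a given element. The sets $\gamma_1\cdots\gamma_{3i}\Gamma$ with $0\leq 3i\leq m$ are disjoint, since otherwise a block of at least three factors could be replaced by two. Hence $(m/3)|\Gamma|\leq|\Lambda|$.
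\end{proof}

\section{The multiplicative argument: reduction to small subgroups}\label{sec:subgroup}
The aim of this section is the following proposition.

\begin{prop}\label{prop:subgroup}
There is $C=C(\delta)$ with the following property. For every $z\geq2$ there are primes $\ell,r>z$ and a subgroup $H\leq\mb{F}_\ell^\times\times\mb{F}_r^\times$ such that $\pi_1(H)=\mb{F}_\ell^\times$, $|H|\leq C\ell$, and the set $\{p:(p,f(p))\notin H\}$ is $C$-sparse.
\end{prop}

\subsection{Choosing the moduli}
\begin{lem}\label{lem:moduli}
For every $z\geq2$ there are primes $\ell,r>z$ such that
\begin{equation}\label{eq:popular}
\mb{P}\big(\{n: n\equiv a \ (\mathrm{mod}\ \ell),\ f(n)\equiv b\ (\mathrm{mod}\ r)\}\big)\geq\frac{\delta}{4\ell}.
\end{equation}
\end{lem}
\begin{proof}
The set $\{n:p\|n\}$ has density $\theta_p:=(p-1)/p^2\geq1/(2p)$. By the Chinese remainder theorem, the functions $1_{p\|n}-\theta_p$ are orthogonal with respect to $\mb{E}$, and their mean squares are $\theta_p(1-\theta_p)\leq\theta_p$. Bessel's inequality for $1_{\mc{N}}$ gives
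$$
\sum_p\frac1{\theta_p}\Big(\mb{P}(\{n\in\mc{N}:p\|n\})-\delta\theta_p\Big)^2\leq1.
$$
Consequently, all $p$ outside a sparse set satisfy
\begin{equation}\label{eq:goodp}
\mb{P}(\{n\in\mc{N}:p\|n\})\geq\frac{\delta\theta_p}{2}\geq\frac{\delta}{4p}.
\end{equation}

We claim next that $\{p:r\mid f(p)\}$ is sparse for each prime $r$. If not, it has a finite subset $S$ for which $\mu:=\sum_{p\in S}\theta_p$ satisfies $\mu>8/\delta$ and $2^{\mu/2}>|b|$. The function $\omega(n):=\sum_{p\in S}1_{p\|n}$ has mean $\mu$ and variance at most $\mu$, so Chebyshev's inequality gives $\mb{P}(\omega<\mu/2)\leq4/\mu<\delta/2$. Hence some $n\in\mc{N}$ has both $\omega(n)\geq\mu/2$ and $\omega(n+a)\geq\mu/2$. Then $r^{\lceil\mu/2\rceil}$ divides $f(n)$ and $f(n+a)$, and so divides $b$. This is impossible, as $0<|b|<2^{\mu/2}$.

Now discard the primes $p\leq z$, those that fail \eqref{eq:goodp}, and those for which $f(p)$ is divisible by a prime not exceeding $z$. Together they form a sparse set, so by \eqref{eq:hyp} a prime $\ell$ with $|f(\ell)|\neq1$ remains. Let $r$ be a prime divisor of $f(\ell)$; then $\ell,r>z$. If $n\in\mc{N}$ and $\ell\|n$, then
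$$
n+a\equiv a\pmod\ell,\qquad f(n+a)=f(\ell)f(n/\ell)+b\equiv b\pmod r.
$$
Thus \eqref{eq:popular} follows from \eqref{eq:goodp} and translation invariance.
\end{proof}

\subsection{Constructing the subgroup}
\begin{proof}[Proof of Proposition \ref{prop:subgroup}]
We may assume that $z\geq\max\{a,|b|\}$. Take $\ell,r$ from Lemma \ref{lem:moduli}, and put $R:=\mb{F}_\ell\times\mb{F}_r$, $G:=R^\times$ and $\Phi(n):=(n,f(n))\in R$. Note that $(a,b)\in G$. Extend each character $\chi$ of $G$ by zero to $R$, so that $\chi\circ\Phi$ is multiplicative, and set
$$
D(\chi):=\sum_p\frac{1-\Re\chi(\Phi(p))}{p}\in[0,\infty].
$$
Clearly $D(\bar\chi)=D(\chi)$, and $D$ is smallest at the trivial character. We also have
\begin{equation}\label{eq:triangle}
D(\chi_1\cdots\chi_m)\leq m\big(D(\chi_1)+\cdots+D(\chi_m)\big),
\end{equation}
a form of the pretentious triangle inequality of Granville and Soundararajan. It can be checked one prime at a time. If $\Phi(p)\notin G$ it is trivial. Otherwise it follows from $2(1-\Re \xi)=|1-\xi|^2$ and $|1-\xi_1\cdots \xi_m|^2\leq m\sum_i|1-\xi_i|^2$, both valid on the unit circle.

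By \eqref{eq:popular}, orthogonality of characters and \eqref{eq:euler},
$$
\frac\delta{4\ell}\leq\frac1{|G|}\sum_\chi|\mb{E}(\chi\circ\Phi)|\ll\frac1{(\ell-1)(r-1)}\sum_\chi e^{-D(\chi)}.
$$
So there is $\eta=\eta(\delta)\in(0,1)$ such that
\begin{equation}\label{eq:manychars}
\sum_\chi e^{-D(\chi)}\geq2\eta(r-1).
\end{equation}
In particular $\Lambda:=\{\chi:D(\chi)<\infty\}$ is non-empty, and by \eqref{eq:triangle} it is a group.

Let $\Xi$ be the group of characters of $G$ that depend only on the first coordinate. By Dirichlet's theorem, the primes in any reduced class modulo $\ell$ have divergent reciprocal sum. Hence $D(\chi)=\infty$ for every non-trivial $\chi\in\Xi$, that is, $\Lambda\cap\Xi$ is trivial. As $\Xi$ has index $r-1$, we get $|\Lambda|\leq r-1$.

Let $\Gamma:=\{\chi:D(\chi)\leq\log(1/\eta)\}$. The characters outside $\Gamma$ contribute at most $\eta|\Lambda|\leq\eta(r-1)$ to \eqref{eq:manychars}, so
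$$
|\Gamma|\geq\eta(r-1)\geq\eta|\Lambda|.
$$
Lemma \ref{lem:diam} and \eqref{eq:triangle} now show that $D(\chi)\leq9\eta^{-2}\log(1/\eta)$ for all $\chi\in\langle\Gamma\rangle$.

Define $H\leq G$ to be the common kernel of the characters in $\langle\Gamma\rangle$. Then $|H|=|G|/|\langle\Gamma\rangle|\leq\ell/\eta$. The characters trivial on $H$ are exactly those in $\langle\Gamma\rangle\subseteq\Lambda$. So no non-trivial element of $\Xi$ is trivial on $H$, which means that $\pi_1(H)=\mb{F}_\ell^\times$. Finally, the average of $\chi(x)$ over $\chi\in\langle\Gamma\rangle$ is $1_H(x)$ for every $x\in R$, whence
\[
\sum_{p:\,\Phi(p)\notin H}\frac1p=\frac1{|\langle\Gamma\rangle|}\sum_{\chi\in\langle\Gamma\rangle}D(\chi)\leq9\eta^{-2}\log(1/\eta).\qedhere
\]
\end{proof}

\section{The additive argument: subgroups and their translates}\label{sec:additive}
The next proposition concerns only the ring $R=\mb{F}_\ell\times\mb{F}_r$. Its constants do not depend on $\ell$ or $r$.

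\begin{prop}\label{prop:rigid}
For each $K\geq1$ there is $J=J(K)\in\mb{N}$ with the following property. Let $H\leq R^\times$ satisfy $\pi_1(H)=\mb{F}_\ell^\times$ and $|H|\leq K\ell$. Suppose that for some $t\in R^\times$ and $\alpha,\beta\in R$ the set
$$
X:=\{x\in\alpha\cdot H: x+t\in\beta\cdot H\}
$$
has at least $\ell/K$ elements. If $m\geq1$ and $y$ are integers with $(m,y)\in H$, then either
$$
y^j\equiv m^j\pmod r\quad\text{for some }1\leq j\leq J,
$$
or else $|\pi_2(H)|\ll_{K,m}1$.
\end{prop}
\begin{proof}
The pairs $(ht,hx)$ with $h\in H$ and $x\in X$ are distinct, because $t$ and $h$ are units. There are at least $|H|^2/K^2$ of them. Each lies in $(t\cdot H)\times(\alpha\cdot H)$ and has its sum in $\beta\cdot H$. Apply Theorem \ref{thm:BSG} with $N=|H|$, and dilate the resulting subset of $t\cdot H$ by $t^{-1}$. We obtain $A\subseteq H$ with
$$
|A|\geq c|H|,\qquad|A+A|\leq L|A|,
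$$
where $c>0$ and $L\geq1$ depend only on $K$.

Put $g:=(m,y)\in H$ and $J:=\lceil2/c\rceil$. The sets $g^{-i}\cdot A$ for $0\leq i\leq J$ lie in $H$, and their sizes add up to at least $2|H|$. By inclusion--exclusion, the sizes of their pairwise intersections add up to at least $|H|$. There are at most $J^2$ pairs, so for some $1\leq j\leq J$ the set
$$
A':=\{x\in A:g^jx\in A\}
$$
has at least $|H|/J^2$ elements. The fibres of a group homomorphism have equal size, and therefore
\begin{equation}\label{eq:proj}
|\pi_1(A)|\geq c(\ell-1),\qquad|\pi_2(A')|\geq|\pi_2(H)|/J^2.
\end{equation}

For $x=(x_1,x_2)\in A'$ we have
$$
g^jx-\underbrace{(x+\cdots+x)}_{m^j\text{ terms}}=\big(0,(y^j-m^j)x_2\big).
$$
Let $Z$ be the set of these elements as $x$ runs over $A'$, so that $Z\subseteq A-m^jA$. Since $\pi_1(Z)=\{0\}$, translates of $Z$ by points with different first coordinates are disjoint. Theorem \ref{thm:PR} then gives
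$$
|\pi_1(A)|\,|Z|\leq|A+Z|\leq|2A-m^jA|\leq L^{2+m^J}K\ell.
$$
By the first bound in \eqref{eq:proj}, $|Z|\ll_{K,m}1$. If $y^j\not\equiv m^j\pmod r$ then $|Z|=|\pi_2(A')|$, and the second bound in \eqref{eq:proj} gives $|\pi_2(H)|\ll_{K,m}1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{The values at primes}
For each $k\geq1$, apply Proposition \ref{prop:subgroup} with $z=\max\{k,a,|b|,8/\delta\}$. This gives primes $\ell_k,r_k$, a group $H_k$, and a $C$-sparse set
$$
T_k:=\{p:\Phi_k(p)\notin H_k\},\qquad\text{where }\Phi_k(n):=(n,f(n))\in\mb{F}_{\ell_k}\times\mb{F}_{r_k}.
$$
The element $t=(a,b)$ is a unit of this ring. Take $u,v$ from Lemma \ref{lem:freeze}, applied to $T_k$ and $\ell_k$. For each $n$ in the set given by that lemma, multiplicativity yields
$$
\Phi_k(n)\in\Phi_k(u)\cdot H_k,\qquad\Phi_k(n)+t=\Phi_k(n+a)\in\Phi_k(v)\cdot H_k.
$$
The first coordinates of these $\Phi_k(n)$ take at least $\delta\ell_k/2$ values. So every $H_k$ satisfies the hypotheses of Proposition \ref{prop:rigid} with the same constant $K:=\max\{C,2/\delta\}$. Let $J=J(K)$.

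By a diagonal argument, pass to a subsequence along which each prime either lies in $T_k$ for all large $k$, or lies outside $T_k$ for all large $k$. Let $T$ be the set of primes of the first kind. Every finite subset of $T$ is contained in some $T_k$, so $T$ is $C$-sparse.

By \eqref{eq:hyp} there is a prime $p_0\notin T$ with $|f(p_0)|\neq1$. Put $h_k:=|\pi_2(H_k)|$. For large $k$ the residue of $f(p_0)$ lies in the group $\pi_2(H_k)$, so $r_k$ divides the non-zero integer $f(p_0)^{h_k}-1$. Since $r_k\to\infty$, it follows that $h_k\to\infty$.

Now fix any $p\notin T$. For large $k$ we may apply Proposition \ref{prop:rigid} to $H_k$ with $(m,y)=(p,f(p))$. Its second alternative fails once $k$ is large enough, because $h_k\to\infty$. Hence the integer
$$
\prod_{j=1}^J\big(f(p)^j-p^j\big)
$$
is divisible by arbitrarily large primes $r_k$, and must vanish. Thus $|f(p)|=p$ for all $p\notin T$, which proves (i).

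\subsection{The divisibility conditions}
Apply Lemma \ref{lem:freeze} to $T$ and any prime $\ell\geq8/\delta$. We obtain $u,v$ such that infinitely many $n\in\mc{N}$ satisfy
$$
f(n)=\pm\frac{f(u)}{u}\,n,\qquad f(n+a)=\pm\frac{f(v)}{v}\,(n+a).
$$
One choice of the two signs occurs infinitely often. So there are rationals $\lambda,\lambda'$ such that $f(n)=\lambda n$ and $f(n+a)=\lambda'(n+a)$ for infinitely many $n\in\mc{N}$. The equation $\lambda'(n+a)=\lambda n+b$ then forces $\lambda=\lambda'=b/a$. Fix one such $n$, so that $af(n)=bn$, and put $d:=\gcd(n,a)$.

If $f$ is completely multiplicative, then
$$
b=f(d)\Big(f\Big(\frac{n+a}d\Big)-f\Big(\frac nd\Big)\Big),
$$
so $f(d)$ is a non-zero divisor of $b$. Dividing $af(n)=bn$ by $df(d)$ gives
$$
\frac ad\,f\Big(\frac nd\Big)=\frac b{f(d)}\cdot\frac nd.
$$
As $a/d$ and $n/d$ are coprime, $a/d$ divides $b/f(d)$. This proves (ii), and with it Theorems \ref{thm:main} and \ref{thm:Man}. \qed

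\section{Bounded gaps and the proof of Corollary \ref{cor:gaps}}
Gaps equal to zero are not covered by Theorem \ref{thm:main}. For them we quote the following case of \cite[Thm.~1.1]{ManEq}: if $f:\mb{N}\to\mb{C}$ is multiplicative and satisfies \eqref{eq:hyp}, then $\{n:f(n+1)=f(n)\neq0\}$ has logarithmic density zero. That result depends on Tao's theorem, and it is used only in this section.

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
If $\{p:f(p)\neq1\}$ were sparse, the squarefree integers with no prime factor in this set would have positive density. Since $f=1$ on those integers, this contradicts our assumption. So \eqref{eq:hyp} holds.

Suppose that $\{n:|f(n+1)-f(n)|\leq C\}$ has positive upper logarithmic density for some $C$. Then $\bar\delta(\mc{N}_{f,1,b})>0$ for some integer $b$ with $|b|\leq C$. As $f$ never vanishes, the result just quoted shows that $b\neq0$. By Theorem \ref{thm:main}, the set $\{p:f(p)\neq p\}$ is then sparse, contrary to hypothesis.
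\end{proof}

\end{document}
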